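\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Lempert's Theorem on Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Carath\'eodory and Kobayashi distances agree on the
variety of matrices of rank at most $r$ in the unit ball of the trace
norm, and we give formulas for the common distance and its
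infinitesimal form. These appear to be the first normal singular
spaces on which the two distances are known to agree. The agreement
does not come from complex geodesics through all pairs of points:
these, we show, never exist on a singular hyperbolic space. Finally,
we classify the isolated hypersurface singularities on which the two
distances can agree. They are exactly the ordinary double points of
dimension different from two.
\end{abstract}

\maketitle

\section{Introduction}

A complex space $X$ carries a smallest and a largest pseudodistance
for which the Schwarz lemma holds. The smallest is the Carath\'eodory
pseudodistance $c_X$, defined by holomorphic functions from $X$ to the
unit disk $\D$. The largest is the Kobayashi pseudodistance $k_X$,
defined by chains of analytic disks in $X$. Allowing only one disk in
the chain gives the Lempert function $\tilde k_X$, and so
$c_X\le k_X\le\tilde k_X$.

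L.~Lempert \cite{LEM} proved that all three agree on convex domains.
The same is now known for the symmetrized bidisk \cite{AY,COS}, the
tetrablock \cite{EKZ}, certain surfaces in polydisks \cite{KZ,KM}, and
the pentablock and hexablock \cite{EDI}. All of these are manifolds.
The first computation of $c_X$ on a nontrivial singular space is due
to G.~Knese \cite{KNE}, who treated the Neil parabola $z^2=w^3$ and
found that $c_X\ne k_X$ there. N.~Nikolov and P.~Pflug \cite{NP}
showed that on the generalized parabolas $c_X$ is not even a length
metric. The question with which \cite{KNE} motivates the search for
singular examples is the following.

\smallskip
\emph{On which complex spaces do the Carath\'eodory and Kobayashi
distances agree?}
\smallskip

They agree on two disks crossing at a point, but we know of no earlier
example with a locally irreducible singularity. In this paper we prove
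that they agree on every generic determinantal variety, cut off by the
trace norm, and we compute them (theorems \ref{main} and
\ref{metric}). We also compute the Carath\'eodory distance of the
quadric cone in every dimension (theorem \ref{nodes}). In the opposite
direction, we show that $c_X=k_X$ is a severe restriction on an
isolated singularity (theorem \ref{classify}). For hypersurface
singularities, and for irreducible ones of dimension at most three,
the necessary conditions and the examples match exactly.

The next two subsections give some background for these results.
Precise statements are in section \ref{sec:def}, and the remaining
sections contain the proofs.

\subsection{Equal distances without complex geodesics}

A \emph{complex geodesic} is an analytic disk in $X$ with a
holomorphic left inverse $X\to\D$. Its image is a one-dimensional
retract. On each of the manifolds listed above, one proves $c_X=k_X$
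by finding a complex geodesic through any two points. No such proof is
possible on a singular space, because $c_X=\tilde k_X$ forces a
hyperbolic space to be smooth (theorem \ref{smooth}).

Our proof starts with a complex geodesic of the trace norm ball
through two matrices of low rank. This geodesic usually leaves the
variety. We replace it by finitely many disks which stay in the
variety and whose lengths add up to the same total. Thus $c_X=k_X$ can
hold on a normal Stein space in which some pairs of points lie on no
complex geodesic.

For $2\times2$ matrices the trace norm ball is the \emph{minimal ball}
of $\C^4$, whose geodesics were found by Pflug and Youssfi \cite{PY}.
Our description of geodesics begins with the argument used for convex
ellipsoids in \cite{JPZ}, and it is related to Sarason's factorization
of trace class $H^1$ functions \cite{SAR}. The main new step is the
rank reduction in lemma \ref{chain}.

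\subsection{Which singularities can occur}

Near a point of $X\subset\C^N$, the distance $c_X$ is given to first
order by a seminorm on $\C^N$, while $k_X$ is a length metric. If they
agree, then every blow-up limit of $X$ is geodesically convex for that
seminorm. This is a sharp form of the property called Lipschitz normal
embedding, which was proved for determinantal varieties in \cite{KPR}.
We show that a smooth algebraic variety which is convex in this sense
is an affine subspace. It follows that an isolated singularity of $X$
is resolved by a single blow-up. The disks which compute $k_X$ then
produce many lines on the exceptional divisor.

The general tools here are borrowed. They are Brody's rescaling
\cite{BRO}, Federer's notion of reach \cite{FED}, the critical point
theory of distance functions \cite{GS}, and a cohomological argument
in the spirit of Prill \cite{PRI}.

\section{Definitions and statements of results}\label{sec:def}

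All complex spaces are reduced and connected. We write
$\mathcal O(X,Y)$ for the holomorphic maps from $X$ to $Y$, and $\T$
for the unit circle. A \emph{disk in $X$} is an element of
$\mathcal O(\D,X)$.

\begin{itemize}
\item The \emph{Poincar\'e distance} is
$\rho(a,b)=\tanh^{-1}\left|\frac{a-b}{1-\bar ab}\right|$.

\item The \emph{Carath\'eodory pseudodistance} and \emph{pseudometric}
are
\[
c_X(x,y)=\sup_f\rho(f(x),f(y)),\qquad
C_X(x;v)=\sup_f\frac{|df_x(v)|}{1-|f(x)|^2},
\]
where $f\in\mathcal O(X,\D)$ and $v$ is in the Zariski tangent space
$T_xX$.

\item A \emph{chain} from $x$ to $y$ consists of disks
$\varphi_1,\dots,\varphi_l$ in $X$ and points $a_j,b_j\in\D$ with
$\varphi_1(a_1)=x$, $\varphi_j(b_j)=\varphi_{j+1}(a_{j+1})$ and
$\varphi_l(b_l)=y$. Its length is $\sum\rho(a_j,b_j)$. The infimum of
the lengths is $k_X(x,y)$, and the infimum with $l=1$ is
$\tilde k_X(x,y)$. The space is \emph{hyperbolic} if $k_X$ is a
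distance.

\item On the space $M_{m,n}$ of complex $m\times n$ matrices,
$\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator,
Hilbert--Schmidt and trace norms. The last is the sum of the singular
values.
\end{itemize}

Fix $1\le r\le\min(m,n)$, and put
\[
B=\{P\in M_{m,n}:\|P\|_1<1\},\qquad X_r=\{P\in B:\rank P\le r\}.
\]
The variety $X_r$ is irreducible and normal. If $r<\min(m,n)$, it is
singular exactly at the matrices of rank less than $r$. The three
norms agree on matrices of rank one, so $X_1$ is the cone over the
Segre variety inside the Euclidean unit ball.

Let $E_s$ be the Euclidean ball of all
$x=(U,V)\in M_{m,s}\times M_{s,n}$ with
$|x|^2:=\|U\|_2^2+\|V\|_2^2<2$, and let $\pi(U,V)=UV$.

\begin{theorem}[Lempert's theorem for determinantal varieties]
\label{main}
For all $P,Q\in X_r$,
\[
c_{X_r}(P,Q)=k_{X_r}(P,Q)=c_B(P,Q),
\]
and $k_{X_r}(P,Q)$ is attained by a chain of at most $2r$ disks.
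Moreover,
\begin{equation}\label{formula}
\cosh c_{X_r}(P,Q)=
\min\frac{|2-\langle x,y\rangle|}{\sqrt{(2-|x|^2)(2-|y|^2)}},
\end{equation}
where the minimum is over $x,y\in E_{2r}$ with $\pi(x)=P$ and
$\pi(y)=Q$.
\end{theorem}

We reduce this to a statement about matrix polynomials in section
\ref{sec:reduce}, and prove that statement in section \ref{sec:main}.
The proof also shows that the inequality $c_{X_r}(P,Q)\le t$ is
equivalent to the solvability of an explicit linear matrix inequality.
For the infinitesimal distance there is a more explicit answer, proved
in section \ref{sec:metric}.

\begin{theorem}[Carath\'eodory metric formula]\label{metric}
For $P\in X_r$ and $v\in T_PX_r$ we have $C_{X_r}(P;v)=C_B(P;v)$. The
norm on $M_{n,m}$ dual to $C_B(P;\cdot)$ under the pairing
$\tr(\xi v)$ is
\[
H_P(\xi)=\min_{t\ge\|\xi\|}
\frac{t^2-|\tr\xi P|^2-
\bigl\|(t^2-\xi^*\xi)^{1/2}P(t^2-\xi\xi^*)^{1/2}\bigr\|_1}{t}
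\qquad(\xi\ne0).
\]
\end{theorem}

Next, write $z\cdot z=\sum z_j^2$, and for $d\ge1$ let
\[
\Q_d=\{z\in\C^{d+1}:z\cdot z=0,\ |z|<1\}.
\]
The germ of $\Q_d$ at $0$ is the $d$-dimensional \emph{node}, or
ordinary double point. We identify $\C^4$ with $M_{2,2}$ by
\begin{equation}\label{ident}
z\longmapsto\frac1{\sqrt2}
\begin{pmatrix}z_1+iz_2&z_3+iz_4\\-z_3+iz_4&z_1-iz_2\end{pmatrix}.
\end{equation}
Then $2\det z=z\cdot z$ and $\|z\|_1^2=|z|^2+|z\cdot z|$. Any two
points of $\Q_d$ can be regarded as points of $\C^4$, by appending
zeros if $d<3$ and by applying a real rotation if $d>3$.

\begin{theorem}[Quadric cones]\label{nodes}
Let $p,q\in\Q_d$ be placed in $\C^4=M_{2,2}$ in this way. Then
$c_{\Q_d}(p,q)=c_B(p,q)$, which is given by \eqref{formula} with
$r=1$. If $d\ne2$, then $c_{\Q_d}=k_{\Q_d}$.
\end{theorem}

The proof is in section \ref{sec:nodes}. Since $\Q_2$ is the quotient
of the unit ball of $\C^2$ by $\pm1$, the case $d=2$ solves the
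two-point Pick problem for even functions on that ball.

We turn to necessary conditions. The first is proved in section
\ref{sec:smooth}.

\begin{theorem}[One disk is never enough]\label{smooth}
A hyperbolic complex space with $c_X=\tilde k_X$ is a manifold. In
particular, $k_{X_r}\ne\tilde k_{X_r}$ when $r<\min(m,n)$.
\end{theorem}

The second is proved in section \ref{sec:classify}.

\begin{theorem}[Isolated singularities]\label{classify}
Let $X$ be a hyperbolic complex space of pure dimension $d$ with
$c_X=k_X$, and let $x_0$ be an isolated singular point.
\begin{enumerate}
\item Blowing up $x_0$ resolves the singularity. The exceptional
divisor $Y\subset\mathbb P(T_{x_0}X)$ is smooth and reduced, and at
every point its tangent space is spanned by lines contained in $Y$.
\item If $x_0$ is a hypersurface singularity, then it is a node and
$d\ne2$.
\item If $d\le2$, every branch of $X$ at $x_0$ is smooth. If $d=3$,
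every branch is smooth or a node.
\end{enumerate}
\end{theorem}

Together with theorem \ref{nodes}, this says that \emph{an isolated
hypersurface singularity occurs on a hyperbolic space with $c_X=k_X$
if and only if it is a node of dimension different from two.} It also
says that a hyperbolic normal surface with $c_X=k_X$ is smooth, and
that the node is the only irreducible isolated threefold singularity
which occurs. These statements concern germs, so no change in the
global shape of the Neil parabola can make its two distances agree.

We do not have a complete list in higher codimension when $d\ge4$. Nor
do we know whether $c_X=k_X\ne\tilde k_X$ is possible on a complete
hyperbolic manifold.

\subsection{Convex domains and matrix polynomials}

We shall use three known facts. The first is Lempert's theorem, in the
form due to Royden and Wong (see \cite[\S8.2]{JP}).

\begin{theorem}[Lempert, Royden--Wong]\label{LRW}
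Let $\Omega\subset\C^N$ be a bounded convex domain. There is a complex
geodesic through any two distinct points of $\Omega$, and through any
point in any direction. For each complex geodesic $\varphi$ there is a
nonzero $h\in H^1(\D,\C^N)$ such that, for almost every
$\lambda\in\T$,
\[
\operatorname{Re}\bigl[\bar\lambda h(\lambda)\cdot
(z-\varphi(\lambda))\bigr]<0\quad\text{for all }z\in\Omega.
\]
\end{theorem}

Call a square matrix function
$G(\lambda)=A_1^*\lambda^{-1}+A_0+A_1\lambda$ on $\C\setminus\{0\}$ a
\emph{positive polynomial} if it is positive semi-definite on $\T$.
Then $G(1/\bar\lambda)=G(\lambda)^*$. The \emph{rank} of $G$ is the
largest rank of its values. The second fact is the matrix
Fej\'er--Riesz theorem \cite{YOU,ROS}.

\begin{theorem}[Fej\'er--Riesz]\label{FR}
A positive polynomial of rank at most $s$ equals $LL^*$ on $\T$, where
$L(\lambda)=L_0+L_1\lambda$ has $s$ columns.
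\end{theorem}

The third is the inequality
\begin{equation}\label{holder}
2\|UV\|_1\le\|U\|_2^2+\|V\|_2^2,
\end{equation}
which shows that $\pi(E_s)\subset B$. By the singular value
decomposition, every matrix of rank at most $s$ has a factorization
$UV$, with $s$ columns in $U$, for which equality holds.

\section{Reduction of theorem \ref{main} to a problem on matrix
polynomials}\label{sec:reduce}

Given $\alpha\in\overline\D$, let $\mathcal P_\alpha$ be the set of
positive polynomials $G$ of size $m+n$ with
$\tr G=2|1-\bar\alpha\lambda|^2$ on $\T$. Let $G_{12}$ be the upper
right $m\times n$ block of $G$, and put
\[
\varphi_G(\lambda)=
\frac{\lambda G_{12}(\lambda)}{(1-\bar\alpha\lambda)^2}.
\]

Suppose $G\in\mathcal P_\alpha$ has rank at most $s$. Write $G=LL^*$
as in theorem \ref{FR}, and let $L'$ and $L''$ be the first $m$ and
the last $n$ rows of $L$. Then $\varphi_G=UV$, where
\[
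U(\lambda)=\frac{L'(\lambda)}{1-\bar\alpha\lambda},\qquad
V(\lambda)=\frac{\lambda L''(1/\bar\lambda)^*}{1-\bar\alpha\lambda}.
\]
These rational functions satisfy $\|U\|_2^2+\|V\|_2^2=2$ on $\T$, so
they have no poles in $\overline\D$. The maximum principle and
\eqref{holder} now give the following.

\begin{observation}\label{lift}
Let $G\in\mathcal P_\alpha$ have rank at most $s$. If $\varphi_G$ maps
one point of $\D$ into $B$, then it is a disk in $B$ whose values have
rank at most $s$. If it is also nonconstant, then
$\varphi_G=\pi\circ\chi$ for a disk $\chi$ in $E_s$.
\end{observation}

Every geodesic arises this way. What matters is that $G$ can be chosen
to have the same rank as the geodesic at each point.

\begin{prop}\label{geodesic}
Let $\varphi$ be a complex geodesic of $B$. There are
$\alpha\in\overline\D$ and $G\in\mathcal P_\alpha$ such that
$\varphi=\varphi_G$ and
\[
\rank G(\lambda)=\rank\varphi(\lambda)\quad\text{for }0<|\lambda|<1.
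\]
\end{prop}

\begin{proof}
Take $h$ from theorem \ref{LRW}, with values in $M_{n,m}$ and acting
by the trace pairing. The operator norm is dual to the trace norm, so
almost everywhere on $\T$ we have $\|\varphi\|_1=1$ and
$\bar\lambda\tr(h\varphi)=\|h\|>0$. This real function has no Fourier
coefficients of index below $-1$. It is therefore a trigonometric
polynomial of degree at most one. After scaling $h$, it equals
$|1-\bar\alpha\lambda|^2$ for some $\alpha\in\overline\D$. Put
\[
g=\frac{h}{(1-\bar\alpha\lambda)^2},\qquad
\psi=(1-\bar\alpha\lambda)^2\varphi .
\]
The function $g$ is in the Smirnov class and $\|g\|=1$ on $\T$, so $g$
is bounded. Define
\begin{equation}\label{defG}
G=\frac1\lambda\begin{pmatrix}I_m\\g\end{pmatrix}\psi
\begin{pmatrix}g&I_n\end{pmatrix}.
\end{equation}
The left matrix factor is injective and the right one is surjective.
This proves the statement on ranks. Also $\lambda G_{12}=\psi$.

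At almost every $\lambda\in\T$ we have
$\tr(g\bar\lambda\psi)=\|\psi\|_1=|1-\bar\alpha\lambda|^2$. At such a
point take a singular value decomposition
$\bar\lambda\psi=\sum s_ju_jv_j^*$ with $s_j>0$. Then
$\sum s_jv_j^*gu_j=\sum s_j$. Since $\|g\|=1$, this forces
\begin{equation}\label{svd}
gu_j=v_j,\qquad v_j^*g=u_j^*.
\end{equation}
Therefore
\[
G(\lambda)=\sum_js_j\begin{pmatrix}u_j\\v_j\end{pmatrix}
\begin{pmatrix}u_j\\v_j\end{pmatrix}^{\!*}
\]
is positive semi-definite with trace $2|1-\bar\alpha\lambda|^2$. As
$\lambda G$ is bounded and holomorphic on $\D$ and $G$ is Hermitian on
$\T$, only the Fourier coefficients of index $-1,0,1$ can be nonzero.
Hence $G\in\mathcal P_\alpha$.
\end{proof}

It remains to pass from one low rank value of a positive polynomial to
another, using only positive polynomials of low rank with the same
trace.

\section{Proof of theorem \ref{main}}\label{sec:main}

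\begin{lemma}\label{chain}
Let $0<a<b<1$ and $r\ge0$. Let $G$ be a positive polynomial of rank
$s\ge1$ such that $G(a)$ and $G(b)$ have rank at most $r$. Then
$s\le2r$. Moreover, for some $l\le s$ there are numbers
$a=t_0<\dots<t_l=b$ and positive polynomials $G_1,\dots,G_l$ of rank
at most $r$, with $\tr G_j\equiv\tr G$, such that
\[
G_1(a)=G(a),\qquad G_j(t_j)=G_{j+1}(t_j)\ \ (0<j<l),\qquad
G_l(b)=G(b).
\]
\end{lemma}

\begin{proof}
A nonzero $s\times s$ minor of $\lambda G$ is a polynomial of degree
at most $2s$. It vanishes to order at least $s-r$ at each of $a$, $b$,
$1/a$, $1/b$. Hence $4(s-r)\le2s$, that is, $s\le2r$. In particular
$r\ge1$.

We prove the rest by induction on $s$, for all $a,b,r$ at once. If
$s\le r$, take $l=1$ and $G_1=G$. This covers $s=1$. Now let $s>r$.

\smallskip
\emph{Case 1: there are $\omega\in\T$ and a vector $e$ with
$G(\omega)e=0$ and $Ge\not\equiv0$.} We show that $l\le s-1$ suffices.
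The function $e^*Ge$ is a nonzero scalar positive polynomial vanishing
at $\omega$. After scaling $e$, it equals $|\lambda-\omega|^2$ on
$\T$, and it has no zero other than $\omega$. Write
$\lambda Ge=(\lambda-\omega)w$, where $w$ is a vector polynomial of
degree at most one. The function
\[
G'=\frac{Gee^*G}{e^*Ge}
\]
equals $ww^*$ on $\T$, so it is a positive polynomial of rank one. By
the Cauchy--Schwarz inequality, $G''=G-G'$ is also a positive
polynomial. For $\lambda\ne0,\omega$, the kernel of $G''(\lambda)$
contains $\ker G(\lambda)\oplus\C e$, and so
$\rank G''(\lambda)=\rank G(\lambda)-1$. Apply the induction
hypothesis to $G''$, with $s-1$ and $r-1$, and add $G'$ to each of the
resulting polynomials.

\smallskip
\emph{Case 2: there are no such $\omega$ and $e$.} Then the kernel of
$G$ is the same at all points of $\T$. Restricting to its orthogonal
complement, we may assume that $G$ has size $s$ and is positive
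definite on $\T$. For $0<t<1$ let
\[
q_t(\lambda)=t+t^{-1}-\lambda-\lambda^{-1}.
\]
This function is strictly positive on $\T$ and vanishes at $t$.

Write the factor in theorem \ref{FR} as
$L=(1-a\lambda)S+(\lambda-a)T$. Then
\begin{equation}\label{expand}
G=aq_a(SS^*+TT^*)+\frac{(1-a\lambda)^2}{\lambda}ST^*
+\frac{(\lambda-a)^2}{\lambda}TS^*.
\end{equation}
Evaluating at $a$ shows that $\rank ST^*\le r$. We claim that there
are $S_1,T_1$ with $r$ columns such that
\[
S_1T_1^*=ST^*,\qquad
\|S_1\|_2^2+\|T_1\|_2^2=\|S\|_2^2+\|T\|_2^2 .
\]
If $ST^*=0$, take $T_1=0$ and any $S_1$ of the required norm.
Otherwise, start with a factorization giving equality in
\eqref{holder}, and replace $(S_1,T_1)$ by $(\tau S_1,T_1/\tau)$ for a
suitable $\tau\ge1$.

Let $G_1$ be the positive polynomial with factor
$(1-a\lambda)S_1+(\lambda-a)T_1$. It has rank at most $r$. By
\eqref{expand},
\[
G_1=G+q_aD
\]
for a constant Hermitian matrix $D$ of trace zero. Since $r<s$, we
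have $D\ne0$, so $D$ has a positive eigenvalue. Hence there is a
largest $\sigma\in(0,\infty)$ for which
\[
\widetilde G=G-\sigma q_bD
\]
is a positive polynomial. Both $G_1$ and $\widetilde G$ have the same
trace as $G$. The function $q_a+\sigma q_b$ is negative at $a$ and
positive at $b$, so it vanishes at some $t_1\in(a,b)$. Thus
\[
G_1(a)=G(a),\qquad G_1(t_1)=\widetilde G(t_1),\qquad
\widetilde G(b)=G(b).
\]
In particular $\widetilde G(t_1)$ and $\widetilde G(b)$ have rank at
most $r$.

By the maximality of $\sigma$, the matrix $\widetilde G(\omega)$ is
singular for some $\omega\in\T$. So either $\widetilde G$ has rank
less than $s$, or it has rank $s$ and falls under case 1. Either way,
at most $s-1$ further polynomials take us from $t_1$ to $b$.
\end{proof}

Now let $P\ne Q$ be points of $X_r$. By theorem \ref{LRW} there is a
complex geodesic $\varphi$ of $B$ with $\varphi(a)=P$ and
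$\varphi(b)=Q$. After composing with an automorphism of $\D$, we may
assume $0<a<b<1$. The polynomial $G$ of proposition \ref{geodesic}
satisfies the hypotheses of lemma \ref{chain}. We obtain
$G_1,\dots,G_l\in\mathcal P_\alpha$ of rank at most $r$, with
$l\le2r$. Applying observation \ref{lift} to them in turn shows that
$\varphi_{G_1},\dots,\varphi_{G_l}$ is a chain in $X_r$ from $P$ to
$Q$. The points $t_j$ lie in order on a Poincar\'e geodesic, so
\[
k_{X_r}(P,Q)\le\sum_j\rho(t_{j-1},t_j)=\rho(a,b)=c_B(P,Q).
\]
Since $c_B\le c_{X_r}\le k_{X_r}$ on $X_r$, equality holds throughout.

The quotient in \eqref{formula} is $\cosh k_{E_s}(x,y)$, by the usual
formula for a Euclidean ball. For every $s$ it is at least
$\cosh c_B(P,Q)$, because $\pi$ maps $E_s$ into $B$. On the other hand
$G$ has rank at most $2r$, so $\varphi=\pi\circ\chi$ for a disk $\chi$
in $E_{2r}$. The points $x=\chi(a)$ and $y=\chi(b)$ give equality. The
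case $P=Q$ is trivial, and theorem \ref{main} is proved.

\smallskip
We see that $s$ need not be restricted in \eqref{formula}. Write
$x=(U_1,V_1)$ and $y=(U_2,V_2)$, and let $\Gamma$ be the Gram matrix
of the rows of $U_1,V_1^*,U_2,V_2^*$. Then $\pi(x)$, $\pi(y)$,
$|x|^2$, $|y|^2$ and $\langle x,y\rangle$ are linear functions of
$\Gamma$. So for $P\ne Q$ and $t>0$, we have $c_{X_r}(P,Q)\le t$
exactly when some $\Gamma\ge0$ satisfies $\pi(x)=P$, $\pi(y)=Q$ and
\[
\begin{pmatrix}(2-|x|^2)\cosh t&2-\langle x,y\rangle\\
2-\langle y,x\rangle&(2-|y|^2)\cosh t\end{pmatrix}\ge0 .
\]

\section{The infinitesimal distance}\label{sec:metric}

Here we prove theorem \ref{metric}. Fix $P$ and $\xi\ne0$, and let
$H>0$ be the norm of $\xi$ dual to $C_B(P;\cdot)$. To each
factorization $P=UV$ associate the numbers
\[
\sigma_1=2-\|U\|_2^2-\|V\|_2^2,\qquad
\sigma_2=\|\xi U\|_2^2+\|V\xi\|_2^2-2|\tr\xi P|^2 .
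\]
At $x\in E_s$, the dual Kobayashi norm of a covector $\zeta$ has square
$(2-|x|^2)(|\zeta|^2-\frac12|\zeta(x)|^2)$. If $\zeta$ is the
differential of $\tr(\xi UV)$, this equals $\sigma_1\sigma_2$. Disks
in $E_s$ project to disks in $B$, and all geodesics of $B$ are
obtained in this way, by section \ref{sec:reduce}. Therefore
\begin{equation}\label{Hmax}
H^2=\max\{\sigma_1\sigma_2:UV=P,\ \sigma_1>0\}.
\end{equation}

The pair $(\sigma_1,\sigma_2)$ is an affine function of
$\left(\begin{smallmatrix}UU^*&P\\P^*&V^*V\end{smallmatrix}\right)$,
which ranges over all positive semi-definite matrices with corner $P$.
So the set $K$ of all such pairs is convex. By \eqref{Hmax}, $K$
misses the open convex set $\{\sigma_1>0,\ \sigma_1\sigma_2>H^2\}$ and
touches its boundary. The tangent line at a point of contact separates
the two sets, and it has the form $t\sigma_1+\sigma_2/t=2H$. For every
$t>0$, the point of contact satisfies $t\sigma_1+\sigma_2/t\ge2H$.
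Hence
\[
H=\min_{t>0}\ \sup_K\ \tfrac12(t\sigma_1+\sigma_2/t).
\]

Let $u$ be a unit vector with $|\xi u|=\|\xi\|$. If $t<\|\xi\|$, the
supremum is infinite: append a large multiple of $u$ to $U$ as a new
column, and a zero row to $V$. If $t\ge\|\xi\|$, put
$D_1=(t^2-\xi^*\xi)^{1/2}$ and $D_2=(t^2-\xi\xi^*)^{1/2}$. Then
\[
\tfrac12(t\sigma_1+\sigma_2/t)=\frac1t\Bigl(t^2-|\tr\xi P|^2
-\tfrac12\bigl(\|D_1U\|_2^2+\|VD_2\|_2^2\bigr)\Bigr).
\]
By \eqref{holder}, the infimum of
$\frac12(\|D_1U\|_2^2+\|VD_2\|_2^2)$ is at least $\|D_1PD_2\|_1$.
Equality holds for $t>\|\xi\|$, since $D_1$ and $D_2$ are then
invertible. The infimum is nondecreasing in $t$, so equality persists
at $t=\|\xi\|$. This proves the formula for $H_P$.

It remains to compare $C_{X_r}$ with $C_B$. If $\rank P=r$, then $P$
is a smooth point of $X_r$. There the metric is the derivative of the
distance, and theorem \ref{main} applies.

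Let $\rank P<r$, and take $(U,V)$ attaining \eqref{Hmax}. Replace $U$
by $U\Pi$, where $\Pi$ is the orthogonal projection onto the range of
$V$. Then replace $V$ by $\Pi'V$, where $\Pi'$ is the orthogonal
projection onto $(\ker U\Pi)^\perp$. We now have a factorization of
$P$ through a space of dimension $\rank P$. In the process $\sigma_1$
increases by some $\tau\ge0$, and $\sigma_2$ decreases by at most
$\tau\|\xi\|^2$. Appending the column $\sqrt\tau\,u$ and a zero row
restores $\sigma_1$ and makes up the loss in $\sigma_2$. So
\eqref{Hmax} is attained in $E_r$, and $\pi(E_r)\subset X_r$.

Thus for every $\xi$ there is a disk $\varphi$ in $X_r$ with
$\varphi(0)=P$ and $|\tr\xi\varphi'(0)|=H_P(\xi)$. By the Hahn--Banach
theorem, the closed unit ball of $C_B(P;\cdot)$ is the closed convex
hull of the velocities of disks in $X_r$ centered at $P$. Hence
$C_{X_r}(P;\cdot)\le C_B(P;\cdot)$. The reverse inequality holds
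because $X_r\subset B$.

\section{Proof of theorem \ref{nodes}}\label{sec:nodes}

In this section $m=n=2$, so that under \eqref{ident}
\[
B=\{z\in\C^4:|z|^2+|z\cdot z|<1\},\qquad X_1=\Q_3 .
\]

Let $d\ge3$. If $(z',z'')\in\Q_d$ with $z'\in\C^4$, then
$|z'\cdot z'|=|z''\cdot z''|\le|z''|^2$, and so $z'\in B$. For
$p,q\in\Q_3\subset\Q_d$ we therefore have
\[
c_B(p,q)\le c_{\Q_d}(p,q)\le k_{\Q_d}(p,q)\le k_{\Q_3}(p,q)=c_B(p,q).
\]

For $d<3$ we have $c_B\le c_{\Q_d}$ by inclusion. The curve $\Q_1$ is
the union of the two coordinate disks in the diagonal matrices, and
each is a complex geodesic of $B$. For $p=\operatorname{diag}(z,0)$
and $q=\operatorname{diag}(0,w)$ with $zw\ne0$, the chain through $0$
has length $\rho(|z|,-|w|)$. The function
$P\mapsto(\bar z/|z|)P_{11}-(\bar w/|w|)P_{22}$ shows that this is at
most $c_B(p,q)$. This settles $d=1$.

Finally let $p\ne q$ be in $\Q_2$. The convex set $B$ is invariant
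under $z_4\mapsto-z_4$, so the projection onto $\C^3$ maps $B$ into
itself. Hence there is a complex geodesic $\varphi$ of $B$ with values
in $\C^3$ such that $\varphi(a)=p$ and $\varphi(b)=q$, where
$0<a<b<1$. We must show that $\rho(f(p),f(q))\le\rho(a,b)$ for all
$f\in\mathcal O(\Q_2,\D)$. This is clear if $\det\varphi\equiv0$.

Otherwise the polynomial $G$ in \eqref{defG} has rank two. It cannot
fall under case 1 of lemma \ref{chain}, since $G''$ would then be a
nonzero positive polynomial vanishing at $a$ and $b$. So the range of
$G$ is constant on $\T$. Almost everywhere this range is the graph of
$g$, so $g$ is constant. By \eqref{svd}, $g$ is unitary, and
$g\varphi(\lambda)$ is a unimodular multiple of a positive
semi-definite matrix of trace one for almost every $\lambda\in\T$.

Under \eqref{ident}, such positive matrices are the vectors
$(1,iy)/\sqrt2$ with $y\in\R^3$ and $|y|\le1$. Left multiplication by
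a unitary matrix is a unimodular multiple of a real rotation of
$\C^4$. Thus $\sqrt2\,\varphi(\lambda)$ is a unimodular multiple of
$e+iy'$, where $e\in\R^4$ is a fixed unit vector and $y'\in\R^4$ is
orthogonal to $e$, with $|y'|\le1$. As $\varphi$ takes values in
$\C^3$, both $e$ and $y'$ lie in $\R^3$. After a rotation of $\R^3$,
\[
\varphi(\lambda)=\frac{\beta}{\sqrt2}(1,iy_1,iy_2),\qquad
|\beta|=1,\quad y_1,y_2\in\R,\quad y_1^2+y_2^2\le1,
\]
where $\beta,y_1,y_2$ depend on $\lambda\in\T$. This point lies on a
segment parallel to the $z_3$ axis whose endpoints
$\beta(1,iy_1,\pm i\sqrt{1-y_1^2})/\sqrt2$ are in $\overline{\Q}_2$.

The surface $\Q_2$ is the double cover $z_3^2=-z_1^2-z_2^2$ of
$B\cap\C^2$. By Weierstrass division, $f$ is the restriction of
$F=f_0(z_1,z_2)+z_3f_1(z_1,z_2)$, with $f_0,f_1$ holomorphic on
$B\cap\C^2$. For $0<\tau<1$ the function $F(\tau\varphi)$ is bounded
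and holomorphic on $\D$. Since $F$ is affine in $z_3$, its boundary
values are convex combinations of values of $f$. Letting $\tau\to1$
gives $|F\circ\varphi|\le1$, and the Schwarz--Pick lemma finishes the
proof.

\section{Proof of theorem \ref{smooth}}\label{sec:smooth}

From now on $X$ is hyperbolic and $c_X=k_X$. Identify a neighborhood
of a point $x_0\in X$ with a closed analytic subset $W$ of the unit
ball of $\C^N$, with $x_0=0$. As $t\to0$, the sets $W/t$ converge to
the tangent cone $\cone$, an algebraic cone of dimension $\dim_0W$
(see \cite{CHI}). Limits of sets are taken in the local Hausdorff
sense.

\begin{lemma}\label{local}
There are a constant $M>1$ and a seminorm $\nu$ on $\C^N$ such that:
\begin{enumerate}
\item[(a)] every disk $\varphi$ in $X$ with $\varphi(0)$ near $0$ maps
$\{|\lambda|<1/M\}$ into $W$;
\item[(b)] $|p-q|\le Mk_X(p,q)$ for $p,q\in W$ near $0$;
\item[(c)] $k_X(p,q)=(1+o(1))\,\nu(p-q)$ as $p,q\to0$ in $W$.
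\end{enumerate}
\end{lemma}

\begin{proof}
The distance $k_X$ induces the topology of $X$ \cite{BAR}, so $W$
contains a $k_X$-ball about $0$. This gives (a). The Cauchy estimate
then gives $|\varphi'(0)|\le M$, and integrating along short chains
gives (b).

By Cartan's extension theorem and the open mapping theorem, the
functions $f\in\mathcal O(X,\D)$ with $f(0)=0$ have uniformly bounded
holomorphic extensions $F$ to $\{|z|<1/2\}$. Choose one for each $f$,
and let $\nu(v)=\sup|dF_0(v)|$. Taylor's formula gives
$c_X(p,q)=\nu(p-q)+o(|p-q|)$. With (b) and $c_X=k_X$, this proves (c).
\end{proof}

Now assume $c_X=\tilde k_X$. Let $p_j\ne q_j$ tend to $0$ in $W$, with
$(q_j-p_j)/|q_j-p_j|\to v$. By (c), there are disks $\varphi_j$ and
numbers $t_j>0$ such that
\[
\varphi_j(0)=p_j,\qquad\varphi_j(t_j)=q_j,\qquad
t_j/|q_j-p_j|\to\nu(v).
\]
By (a), a subsequence converges near $0$ to a holomorphic map
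$\varphi$ into $W$. It satisfies $\varphi(0)=0$ and
$\nu(v)\varphi'(0)=v$. Hence $v\in\cone$.

So $\cone$ contains every limit of secants. In particular
$\cone-\cone\subset\cone$, and $\cone$ is a linear subspace. The
orthogonal projection onto $\cone$ is injective on $W$ near $0$, since
no limit of secants is orthogonal to $\cone$. Its image is an analytic
germ of dimension $\dim_0W=\dim\cone$, so it contains a neighborhood
of $0$ in $\cone$. The inverse is continuous with analytic graph,
hence holomorphic. Thus $W$ is smooth at $0$.

\section{Proof of the classification theorem}\label{sec:classify}

We keep the notation of the last section. Now $W$ has pure dimension
$d$ and is smooth away from $0$.

Call a closed set $Z\subset\C^N$ \emph{convex for a seminorm $\nu$} if
$|P-Q|\le M\nu(P-Q)$ on $Z$ for some constant $M$, and any $P,Q\in Z$
have a \emph{midpoint} in $Z$. A midpoint is a point $R$ with
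\[
\nu(P-R)=\nu(R-Q)=\tfrac12\nu(P-Q).
\]
Repeated bisection shows that such a set is path connected. We shall
treat two situations together.
\begin{enumerate}
\item[(I)] $W$ is as above, and points $p\in W$ tend to $0$.
\item[(II)] $W$ is a smooth algebraic subvariety of $\C^N$ of
dimension $d\ge1$, convex for a seminorm $\nu$, and points $p\in W$
tend to $\infty$.
\end{enumerate}
In both situations, every limit of sets $(W-p_j)/\delta_j$ is convex
for $\nu$, provided that $p_j,\delta_j\to0$ in (I). This is immediate
in (II). In (I) it follows from lemma \ref{local}, because almost
minimal chains provide approximate midpoints for $k_X$.

\begin{lemma}\label{dichotomy}
In either situation, one of the following holds.
\begin{enumerate}
\item[(A)] In \textup{(I)}, the strict transform of $W$ under the
blow-up of $0$ is smooth and transverse to the exceptional divisor. In
\textup{(II)}, the closure of $W$ in $\mathbb P^N$ is smooth and
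transverse to the hyperplane at infinity.
\item[(B)] There is a smooth algebraic subvariety of $\C^{N-1}$, of
dimension $d-1$, which is convex for some seminorm and is not an
affine subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
On the smooth part of $W$ define the locally bounded function
\[
\kappa(p)=\sup_{q\in W\setminus\{p\}}
\frac{\dist(q-p,T_pW)}{|q-p|^2}.
\]
Dilating $W$ by a factor $t$ divides $\kappa$ by $|t|$.

A bound on $\kappa$ near $p$ makes $W$ a single graph over $T_pW$ in a
box about $p$ of a definite size $\eta$. To see this, note that in the
box $W$ lies within $O(\eta^2)$ of $p+T_pW$. So it projects properly
onto the base of the box. It also lies within $O(\eta^2)$ of $q+T_qW$,
for every $q\in W$ in the box. Hence $T_qW$ makes an angle $O(\eta)$
with $T_pW$. A second point of $W$ in the fiber through $q$ would then
contradict the bound on $\kappa(q)$. It follows that a sequence of
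rescaled copies of $W$, with $\kappa$ bounded locally uniformly on an
open set, has a subsequence converging there to a submanifold,
smoothly and with multiplicity one.

\smallskip
Suppose first that $|p|\kappa(p)$ stays bounded. For small $t\in\C$
let $W_t=W/t$ in (I) and $W_t=tW$ in (II). As $t\to0$, these sets
converge to the tangent cone at $0$ or at infinity. Their functions
$\kappa$ are bounded locally uniformly on $\C^N\setminus\{0\}$. So the
cone is smooth away from $0$, and near any of its nonzero points the
sets $W_t$ are graphs over one fixed ball. By Riemann's removable
singularity theorem, the closure of
$\{(z,t):t\ne0,\ z\in W_t\}$ in $\{z\ne0\}$ is a manifold transverse
to $\{t=0\}$. Taking the quotient by the natural action of $\C^*$
gives (A).

\smallskip
Suppose next that $|p|\kappa(p)\to\infty$ along a sequence. Starting
at such a point $p$ with $\varepsilon=|p|/10$, repeat the following
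step. If $\kappa$ is more than twice as large at some point of $W$
within distance $\varepsilon$, move to that point and halve
$\varepsilon$. The process stops because $\kappa$ is locally bounded.
We obtain points $p_j$, still tending to $0$ or $\infty$, and radii
$\varepsilon_j\le|p_j|/8$ such that
\[
\varepsilon_j\kappa(p_j)\to\infty,\qquad
\kappa\le2\kappa(p_j)\ \text{ on }W\cap\{|z-p_j|\le\varepsilon_j\}.
\]
After passing to a subsequence, $p_j/|p_j|\to e$, and the sets
$W_j=\kappa(p_j)(W-p_j)$ converge smoothly to a closed $d$-dimensional
submanifold $Z$ of $\C^N$. It is convex for $\nu$.

The manifold $Z$ is not an affine subspace. If it were, then in each
ball of radius $R$ the sets $W_j$ would be graphs tending to zero in
$C^2$. This would give $\limsup\kappa_{W_j}(0)\le1/R$, whereas
$\kappa_{W_j}(0)=1$.

The volume of $W$ in a ball of radius $R\le\varepsilon_j$ about $p_j$
is $O(R^{2d})$, uniformly in $j$. This follows from the monotonicity
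formula in (I), and from the finite degree of $W$ in (II). So the
volume of $Z$ in the ball of radius $R$ about $0$ is $O(R^{2d})$. By
Stoll's theorem \cite{STO}, an analytic set of pure dimension $d$ with
this growth is algebraic.

Finally, the angle between $p$ and $T_pW$ tends to zero as $p\to0$ in
(I), and as $p\to\infty$ in (II). This standard fact follows from the
curve selection lemma, since the position and velocity of a Puiseux
arc become parallel. Each point of $Z$ is the limit of points
$\kappa(p_j)(q_j-p_j)$ with $q_j\in W$, and then $q_j/|q_j|\to e$.
Hence $e$ is tangent to $Z$ everywhere, and $Z=Z'\oplus\C e$ with
$Z'=Z\cap e^\perp$. The variety $Z'$ is convex for the seminorm
$\nu'(v)=\min_{\zeta\in\C}\nu(v+\zeta e)$. Indeed, we can lift two
points of $Z'$ to $Z$ so that the minimum is attained, and project
their midpoint. This gives (B).
\end{proof}

\begin{lemma}\label{flat}
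A smooth algebraic subvariety $Z\subset\C^N$ which is convex for a
seminorm $\nu$ is an affine subspace.
\end{lemma}

\begin{proof}
We use induction on $d=\dim Z$. As $Z$ is connected, the case $d=0$ is
clear. Let $d\ge1$. By lemma \ref{dichotomy} and the induction
hypothesis, the projective closure $\overline Z$ is smooth, and
$Z_\infty=\overline Z\setminus Z$ is a transverse hyperplane section.

We first show that $Z$ is acyclic. Fix $Q\in Z$ and consider the
convex function $u=\nu(\,\cdot-Q)$, which is proper on $Z$. Given
$P\in Z\setminus\{Q\}$, let $R_0=Q$ and let $R_{j+1}$ be a midpoint of
$P$ and $R_j$. Then
\[
\nu(R_j-P)=2^{-j}u(P),\qquad u(R_j)\le(1-2^{-j})u(P).
\]
Any limit point $v$ of $2^j(R_j-P)$ lies in $T_PZ$, and the
directional derivative $u'(P;v)$ is negative. The directional
derivative of a convex function is upper semicontinuous in $(P,v)$ and
sublinear in $v$. A partition of unity therefore gives a smooth vector
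field on $Z\setminus\{Q\}$ along which $u'<-1$. Cut this field off
near $Q$. Its flow moves any compact subset of $Z$ into a coordinate
ball about $Q$. So $Z$ has the integral homology of a point.

Now use cohomology with integer coefficients. By Poincar\'e duality,
$H^j_c(Z)=0$ for $j<2d$. Hence the restriction map
$H^j(\overline Z)\to H^j(Z_\infty)$ is bijective for $j\le2d-2$. Since
$H^j(Z)=0$ for $j>0$, the Gysin map
$H^j(Z_\infty)\to H^{j+2}(\overline Z)$ is bijective for $j\ge0$. The
composition of these maps is multiplication by the hyperplane class.
So the $d$th power of that class generates $H^{2d}(\overline Z)$. Thus
$\overline Z$ has degree one, and it is linear.
\end{proof}

\begin{proof}[Proof of theorem \ref{classify}(1)]
Lemma \ref{flat} rules out (B), so (A) holds in situation (I). It
remains to find the lines in $Y=\mathbb P(\cone)$.

Let $P\in\cone\setminus\{0\}$. Let $\eta$ be a linear form which
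vanishes on every $v$ such that $P+\C v\subset\cone$. Each such $v$ is
either a multiple of $P$ or determines a line in $Y$. So it suffices
to show that $\eta$ vanishes on $T_P\cone$.

Fix $\theta>0$. We claim that there is $\delta>0$ such that every disk
$\varphi$ in $X$ satisfies
\begin{equation}\label{slow}
|\eta(\varphi'(0))|\le\theta\quad\text{if }
|\varphi(0)-\varepsilon P|<\delta\varepsilon
\text{ for some }0<\varepsilon<\delta .
\end{equation}
Otherwise there are disks $\varphi_j$ and $\varepsilon_j\to0$ with
$\varphi_j(0)/\varepsilon_j\to P$ and
$|\eta(\varphi_j'(0))|>\theta$. By lemma \ref{local}(a) and the Cauchy
estimates, a subsequence of
$\varphi_j(\varepsilon_j\zeta)/\varepsilon_j$ converges for all
$\zeta\in\C$ to $P+\zeta v$, where $|\eta(v)|\ge\theta$. This line
lies in $\cone$, a contradiction.

Let $Q\in\cone\setminus\{P\}$ be so close to $P$ that
$2M\nu(P-Q)<\delta$. Choose $p,q\in W$ with $p/\varepsilon\to P$ and
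$q/\varepsilon\to Q$ as $\varepsilon\to0$. Take a chain from $p$ to
$q$ of length less than $2k_X(p,q)$. The images of the Poincar\'e
segments from $a_j$ to $b_j$ form a path. By lemma \ref{local}(b) and
(c), for small $\varepsilon$ this path stays within
$\delta\varepsilon$ of $\varepsilon P$. Integrating \eqref{slow} along
it gives $|\eta(p-q)|\le2\theta k_X(p,q)$. In the limit,
\[
|\eta(P-Q)|\le2\theta\,\nu(P-Q).
\]
Letting $Q\to P$ gives $|\eta|\le2\theta\nu$ on $T_P\cone$, and
$\theta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of theorem \ref{classify}(2)]
Take $N=d+1$. Let $F$ be the leading form of a reduced equation of
$W$, and let $\mu\ge2$ be its degree. By (A), $F$ has no critical
point other than $0$. In particular $F$ is square-free. The cone
$\cone=\{F=0\}$ is convex for $\nu$. If $F(v)\ne0$, a generic line
parallel to $v$ meets $\cone$ in $\mu$ distinct points, so
$v\in\cone-\cone$. Hence $|v|\le M\nu(v)$ on a dense set, and $\nu$ is
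a norm.

Let $e$ be an extreme point of the closed unit ball of $\nu$. Two
points which differ by a multiple of $e$ have only one possible
midpoint, namely their average. So a line parallel to $e$ which meets
$\cone$ twice meets it infinitely often, and lies in $\cone$. Choose
coordinates with $e=(1,0,\dots,0)$. Since $F$ is square-free, it
follows that $F$ has degree at most one in $z_1$:
\[
F=z_1F_1(z_2,\dots,z_N)+F_0(z_2,\dots,z_N).
\]
Here $F_1$ and $F_0$ are homogeneous of degrees $\mu-1$ and $\mu$. If
$\mu\ge3$, then $e$ is a critical point of $F$. So $F$ is a
nondegenerate quadratic form, and $x_0$ is a node by the Morse lemma.
If $d=2$, then $Y$ is a smooth conic. A smooth conic contains no line,
which contradicts part (1).
\end{proof}

\begin{proof}[Proof of theorem \ref{classify}(3)]
By (A), the branches of $W$ at $0$ correspond to the connected
components of $Y$. Let $W_0$ be a branch and $Y_0$ its component. By
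part (1), $Y_0$ is a point, a line, or a smooth surface with at least
two lines through each point. It is classical that such a surface is a
plane or a quadric in some $\mathbb P^3$.

Project $\C^N$ linearly onto the span $\Lambda$ of the cone over
$Y_0$. Near $Y_0$, this induces a map from the strict transform of
$W_0$ to the blow-up of $\Lambda$. The map is the identity on $Y_0$
and is transverse to the exceptional divisor, so it is an embedding
near $Y_0$. Thus the projection is injective on the germ $W_0$. Its
image is the germ of $\Lambda$ if $Y_0$ is linear. Otherwise it is a
hypersurface in $\Lambda\cong\C^4$ with nondegenerate quadratic
leading form, that is, a node. Both images are normal, so the
projection is biholomorphic onto its image.
\end{proof}

\end{document}
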